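\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\vspace{2ex}}

\title{A short proof that $S_n$-closure commutes with base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $B$ be a ring, and let $A$ be a $B$-algebra whose underlying module is locally free of rank~$n$.\footnote{Rings and algebras are commutative and have an identity element.} Bhargava and Satriano \cite{BS} attach to $A$ an analogue $G(A/B)$ of the Galois closure of a field extension. The purpose of this note is to deduce their main theorem, that $G(A/B)$ commutes with base change, directly from the identity
\begin{equation}\label{key}
(1+xT)(1+yT)=1+(x+y+xyT)\,T.
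\end{equation}

We first recall the construction. For $a\in A$, write $a^{(i)}\in A^{\otimes n}$ for the pure tensor with $a$ in position $i$ and $1$ elsewhere. Define $s_j(a)\in B$ and $e_j(a)\in A^{\otimes n}$ by
\begin{equation}\label{se}
\det(1+aT)=\sum_{j\geq0}s_j(a)T^j,\qquad
\prod_{i=1}^n\bigl(1+a^{(i)}T\bigr)=\sum_{j\geq0}e_j(a)T^j,
\end{equation}
where $\det$ is the determinant of multiplication on $A[T]$ over $B[T]$. Thus the $s_j(a)$ are, up to sign, the coefficients of the characteristic polynomial of $a$. Put
\[
r_j(a)=s_j(a)-e_j(a),
\]
and let $I(A,B)\subset A^{\otimes n}$ be the ideal generated by the $r_j(a)$ with $a\in A$ and $1\leq j\leq n$. The {\it $S_n$-closure} of $A$ is
\[
G(A/B)=A^{\otimes n}/I(A,B),
\]
with $S_n$ permuting the factors. The main theorem \cite[Thm.~1]{BS} reads as follows.

\begin{theorem}\label{basechange}
Let $A$ be locally free of rank $n$ over $B$. For every $B$-algebra $C$, the canonical isomorphism of tensor powers induces a natural isomorphism of $C$-algebras
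\[
G(A/B)\otimes_BC\;\cong\;G((A\otimes_BC)/C).
\]
\end{theorem}

The difficulty is that $r_j$ is not additive for $j>1$, so the relations attached to sums of pure tensors in $A\otimes_BC$ appear to be new. We show that $r_m$ {\it is} additive once $r_1,\ldots,r_{m-1}$ are known to vanish after every base change. The theorem then follows by induction on $m$. The same induction gives the other result of \cite[\S2]{BS}:

\begin{theorem}\label{span}
If $\Omega$ spans $A$ as a $B$-module, then the $r_j(a)$ with $a\in\Omega$ and $1\leq j\leq n$ generate $I(A,B)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:base}, using only the basic properties of determinants and tensor products.

We also give a short proof of the structure theorem of \cite[\S12.2]{BS} for the ring $R_n=K[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2$ over a field $K$. For partitions $\mu$ and $\lambda=(\lambda_1,\ldots,\lambda_n)$ of $n$, with zero parts allowed, let $V_\mu$ be the Specht module, $K_{\mu\lambda}$ the Kostka number, and $m_\lambda$ the number of distinct rearrangements of $(\lambda_2,\ldots,\lambda_n)$. We write $\triangleright$ for the (non-strict) dominance order.

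\begin{theorem}\label{structure}
If $n!$ is invertible in $K$, then as representations of $S_n$,
\[
G(R_n/K)\;\cong\bigoplus_{\substack{\mu\triangleright\lambda\\ \mu_1=\lambda_1}}m_\lambda K_{\mu\lambda}V_\mu .
\]
This contains the regular representation, properly so if $n\geq4$. In particular, $\dim_KG(R_n/K)>n!$ for $n\geq4$.
\end{theorem}

We close the introduction with the earlier proofs of Theorem~\ref{basechange}, of which we know two. The original one starts from a lemma of de Smit \cite[Lem.~11]{BS}, related to formulas of Amitsur \cite{Am} and Reutenauer--Sch\"utzenberger \cite{RS}. That lemma factors $1-(X+Y)T$ as an infinite product whose factors are constructed recursively. One takes determinants to get universal formulas for $s_m(x+y)$, transfers these to the $e_m$ through the case $A=B^n$, and finishes with a second induction. Ho and Satriano \cite[Thm.~2.25]{HS} follow the same route for noncommutative algebras.

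The second proof is Biesel's \cite[Prop.~3.10]{Bi}, and it is short once three results are in place. The first is the existence of Ferrand's homomorphism $(A^{\otimes n})^{S_n}\to B$ \cite{Fe}, which is obtained from Roby's theory of divided powers \cite{Ro}. The second is that these invariants commute with base change. The third, needed to identify Biesel's closure with $G(A/B)$, is that the $e_j(a)$ generate $(A^{\otimes n})^{S_n}$ as a $B$-algebra \cite[Thm.~1]{Va}, \cite[\S3]{BG}. (Gioia \cite{Gi} builds base change into his definition, and invokes Theorem~\ref{basechange} to compare it with $G(A/B)$.)

The proof below needs no infinite product, no universal addition formula, no divided powers and no invariant theory. It does share ideas with its predecessors. Taking determinants of a product and inducting on the degree is the strategy of \cite{BS}. Comparing two multiplicative maps over all base rings at once is the viewpoint of \cite{Ro,Fe}, and of Chenevier \cite[\S1]{Ch}, who uses Amitsur's formula for this purpose. The step we have not seen elsewhere is to treat $x+y+xyT$ in (\ref{key}) as a single element over the base $C[T]$. The induction hypothesis then disposes of all the cross terms without their being computed.

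\section{The relations $r_j$ vanish after every base change}\label{sec:base}

In this section we prove Theorems~\ref{basechange} and~\ref{span}. For a $B$-algebra $C$, write $A_C=A\otimes_BC$, and identify its $n$-th tensor power over $C$ with $A^{\otimes n}\otimes_BC$. Applying (\ref{se}) to $A_C/C$ defines $s_j(x)$, $e_j(x)$ and $r_j(x)$ for $x\in A_C$, with $s_0=e_0=1$. We use the following properties.
\begin{itemize}
\item[(a)] The maps $s_j$ and $e_j$ commute with $B$-algebra homomorphisms $C\to C'$, and are homogeneous of degree $j$ over $C$.
\item[(b)] The maps $x\mapsto\det(x)$ and $x\mapsto x^{(1)}\cdots x^{(n)}$ are multiplicative. For $c\in C$, they send $1+cx$ to $\sum_js_j(x)c^j$ and $\sum_je_j(x)c^j$ respectively.
\end{itemize}
These are immediate for $e_j$. For $s_j$ they can be checked locally on $B$, where they are standard facts about matrices.

\begin{lemma}\label{main}
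Let $\Omega$ span $A$ over $B$, let $J\subset A^{\otimes n}$ be the ideal generated by the $r_j(a)$ with $a\in\Omega$ and $1\leq j\leq n$, and put $G_C=(A^{\otimes n}/J)\otimes_BC$. Then $r_m(x)=0$ in $G_C$ for every $B$-algebra $C$, every $x\in A_C$, and $0\leq m\leq n$.
\end{lemma}

\begin{proof}
We induct on $m$, for all $C$ simultaneously. The case $m=0$ is trivial, so let $m\geq1$. Given $x,y\in A_C$, put $z=x+y+xyT\in A_{C[T]}$, so that $1+zT=(1+xT)(1+yT)$. Applying the two maps in (b) over $C[T]$ and subtracting, we get
\begin{equation}\label{diff}
\sum_jr_j(z)\,T^j=\sum_{i,j}\bigl(s_i(x)s_j(y)-e_i(x)e_j(y)\bigr)\,T^{i+j}
\end{equation}
in $G_{C[T]}=G_C[T]$. On the left, the terms with $j<m$ vanish by the induction hypothesis for $C[T]$. On the right, the terms with both $i<m$ and $j<m$ vanish by the induction hypothesis for $C$. Hence
\[
r_m(z)\,T^m\equiv\bigl(r_m(x)+r_m(y)\bigr)\,T^m\pmod{T^{m+1}}.
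\]
By (a), applied to $T\mapsto0$, the constant term of $r_m(z)$ is $r_m(x+y)$. So $r_m:A_C\to G_C$ is additive. Also by (a), we have $r_m(a\otimes c)=r_m(a)\otimes c^m=0$ for $a\in\Omega$ and $c\in C$. Every element of $A_C$ is a sum of such tensors, so $r_m=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{basechange} and~\ref{span}]
The case $C=B$ of the lemma is Theorem~\ref{span}. The case $\Omega=A$ says that $I(A_C,C)$ lies in the ideal of $A^{\otimes n}\otimes_BC$ generated by the image of $I(A,B)$. The reverse inclusion holds because $r_j(a)\otimes1=r_j(a\otimes1)$. Passing to quotients gives Theorem~\ref{basechange}.
\end{proof}

Since the isomorphism is induced by the canonical one on tensor powers, it is $S_n$-equivariant and compatible with localization. It therefore glues, giving the version for $n$-coverings of schemes \cite[Thm.~$1'$]{BS}.

\begin{remark}{\em
The same proof shows that in Theorem~\ref{span} one needs only $j=1$ and those $j$ that are powers of primes not invertible in $B$. Indeed, define $J$ using only these $j$, and suppose the induction has reached some other value $m$. Then $r_m$ is still additive. Working over $C[U]$, we find
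\[
(1+U)^m\,r_m(x)=r_m(x+Ux)=(1+U^m)\,r_m(x),
\]
so $r_m(x)$ is killed by $\binom mi$ for $0<i<m$. The greatest common divisor of these integers is $p$ if $m$ is a power of a prime $p$, and is $1$ otherwise. In both cases it is a unit in $B$, so $r_m(x)=0$. For related and much finer results on generators of symmetric tensors, see Rydh \cite{Ry}.}
\end{remark}

\section{The case $A=R_n$}\label{sec:deg}

\subsection{Preliminaries}

Assume that $n!$ is invertible in $K$. We quote the following textbook facts (see \cite{Ja}, or \cite[Ch.~2]{Sa} in characteristic $0$). All tableaux have entries in $\{0,\ldots,n-1\}$.

The algebra $K[S_n]$ is semisimple, and its simple modules are the $V_\mu$. The multiplicity of $V_\mu$ in $K[S_n]$ is $\dim V_\mu$, which is the number of standard tableaux of shape $\mu$. Let $\alpha=(\alpha_0,\ldots,\alpha_{n-1})$ be a rearrangement of a partition $\lambda$ of $n$, and let $M_\alpha$ be the permutation module on words in which each letter $i$ occurs $\alpha_i$ times. {\it Young's rule} states that the multiplicity of $V_\mu$ in $M_\alpha$ is the number of semistandard tableaux of shape $\mu$ and content $\alpha$. This number equals $K_{\mu\lambda}$, and is zero unless $\mu\triangleright\lambda$. Since $K_{\mu\mu}=1$, Frobenius reciprocity shows that $V_\mu$ has a nonzero vector fixed by $S_{\mu_1}$.

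We also need a lemma that holds for any $A$ of rank $n$ over any $B$. It is a form of the classical fact that symmetric functions of some of the roots of a polynomial can be expressed through the remaining roots.

\begin{lemma}\label{fixed}
Let $1\leq k\leq n$, let $S_k$ permute the first $k$ factors, and let $H\subset G(A/B)$ be the image of $1^{\otimes k}\otimes A^{\otimes(n-k)}$. Then $\sum_{\sigma\in S_k}\sigma g\in H$ for all $g\in G(A/B)$.
\end{lemma}

\begin{proof}
For $a\in A$, the defining relations give
\[
\prod_{i\leq k}\bigl(1+a^{(i)}T\bigr)=\Bigl(\sum_js_j(a)T^j\Bigr)\prod_{i>k}\bigl(1+a^{(i)}T\bigr)^{-1}
\]
in $G(A/B)[[T]]$. The right side lies in $H[[T]]$, so $a^{(1)}\cdots a^{(k)}\in H$. Now let $a_1,\ldots,a_k\in A$, and write $a_U=\sum_{i\in U}a_i$. By polarization,
\[
\sum_{\sigma\in S_k}a_1^{(\sigma(1))}\cdots a_k^{(\sigma(k))}
=\sum_{U\subset\{1,\ldots,k\}}(-1)^{k-|U|}\,a_U^{(1)}\cdots a_U^{(k)}\;\in\;H.
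\]
The lemma follows, since $S_k$ fixes $H$ pointwise and $G(A/B)$ is spanned over $H$ by the products $a_1^{(1)}\cdots a_k^{(k)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{structure}}

Grade $R_n$ by $\deg x_i=1$, and let $F_d$ be the degree $d$ part of $R_n^{\otimes n}$. Setting $x_0=1$, we may read the monomial basis of $R_n^{\otimes n}$ as words, so that $F_d=\bigoplus_{\alpha_0=n-d}M_\alpha$. By Young's rule, the multiplicity of $V_\mu$ in $F_d$ is the number of semistandard tableaux of shape $\mu$ with exactly $n-d$ zeros.

We have $r_j(1)=0$ and $s_j(x_i)=0$ for $i,j\geq1$. By Theorem~\ref{span}, the ideal $I(R_n,K)$ is therefore generated by the $e_j(x_i)$ with $i,j\geq1$, which are $S_n$-invariant and homogeneous of positive degree. Thus $G(R_n/K)=\bigoplus_dF_d/I_d$, where $I_d$ is a sum of $S_n$-equivariant images of the $F_{d'}$ with $d'<d$. Fix $\mu$ and put $k=\mu_1$. There are three cases.
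\begin{itemize}
\item If $d<n-k$, then $V_\mu$ does not occur in $F_d$, because all zeros of a semistandard tableau lie in its first row.
\item If $d=n-k$, then $V_\mu$ does not occur in $I_d$, by the first case. So it has the same multiplicity in $F_d/I_d$ as in $F_d$.
\item If $d>n-k$, then $V_\mu$ does not occur in $F_d/I_d$. Indeed, as $k!$ is invertible, Lemma~\ref{fixed} puts every $S_k$-fixed element of $G(R_n/K)$ in $H$, which is concentrated in degrees at most $n-k$. But $V_\mu$ has a nonzero $S_k$-fixed vector.
\end{itemize}
Hence {\it the multiplicity of $V_\mu$ in $G(R_n/K)$ is the number of semistandard tableaux of shape $\mu$ whose first row consists of zeros.}

In such a tableau, $0$ occurs $\mu_1$ times. No letter occurs more often, since a letter occurs at most once in each column. So the possible contents are obtained by choosing a partition $\lambda$ with $\lambda_1=\mu_1$ and rearranging $(\lambda_2,\ldots,\lambda_n)$. The multiplicity is thus $\sum_{\lambda_1=\mu_1}m_\lambda K_{\mu\lambda}$, as claimed.

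Finally, take a standard tableau of shape $\mu$ and replace its first row by zeros. The result is one of the tableaux just counted. It determines the original, whose first row lists the letters absent from the other rows. So the multiplicity of $V_\mu$ is at least $\dim V_\mu$. For $n\geq4$ and $\mu=(n-2,2)$ the inequality is strict, since the tableau with second row $1\;1$ does not arise in this way. \hfill$\Box$

\subsection{An example}

For $n=4$, we count semistandard fillings of the rows below the first with the letters $1,2,3$. The shapes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$ have $1$, $3$, $6$, $3$ and $1$ such fillings. Therefore
\[
\dim_KG(R_4/K)=1+3\cdot3+6\cdot2+3\cdot3+1=32,
\]
in agreement with \cite[\S9]{BS}.

\section{A further question}

Section~\ref{sec:base} and Lemma~\ref{fixed} place no restriction on the base ring. The proof of Theorem~\ref{structure}, on the other hand, uses semisimplicity and division by $k!$. In view of \cite[Question~2]{BS}, we ask:

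\begin{question}{\em
Can the composition factors of $G(R_n/K)$ be found by an equally direct argument when the characteristic of $K$ divides $n!$\,?}
\end{question}

\end{document}
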